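\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BK{\mathbb K}
\def\BA{\mathbb A}
\def\BC{\mathbb C}
\def\CC{\mathcal C}
\def\CL{\mathcal L}
\def\CO{\mathcal O}
\def\fsl{\mathfrak{sl}}
\def\SL{\mathrm{SL}}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\pr{\mathrm{pr}}
\def\mult{\mathrm{mult}}
\def\tp{\mathrm{top}}
\def\genus{\mathrm{genus}}
\def\ot{\otimes}
\def\ad{\triangleright}
\def\sa{\mathsf a}
\def\si{\mathsf i}
\def\spp{\mathsf p}

\begin{document}

\title[Genus detection up to Hopf plumbing]{Genus detection by knot polynomials of Lie superalgebras, up to Hopf plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

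\begin{abstract}
Knot polynomials of type I Lie superalgebras give lower bounds for the genus, and it is an open question whether some color always attains the bound. We prove a stable form of this statement for Seifert surfaces whose complement is a handlebody. Such a surface has minimal genus if and only if, after plumbing Hopf bands, its genus is detected by the $\fsl(m|1)$ polynomial in the first nontrivial color. Every $m$ above an explicit bound works, and so does almost every member of an explicit family of plumbings. By contrast, plumbing never helps the Alexander or the Links--Gould polynomial. The result applies to all small knots and to all knots whose genus is attained by Seifert's algorithm.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Motivation}

A typical representation $V$ of a type I Lie superalgebra $\mathfrak g\ne\mathfrak{psl}(n|n)$ depends on a complex parameter $a$. It therefore gives a knot polynomial in two variables, $q$ and $t=q^{2a}$. Extending a theorem of Kohli and Tahar~\cite{KT} on the Links--Gould polynomial, Garoufalidis and L\'opez Neumann~\cite{GLN} proved that
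\begin{equation}\label{bound}
\deg_t J^{\mathfrak g}_{K,V}(q,t)\le 2\varphi\,\genus(K),
\end{equation}
where $\deg_t$ is the breadth in $t$ and $\varphi$ is the number of odd positive roots. They asked whether every knot has a color $V$ for which equality holds~\cite[Question~1.4]{GLN}.

The evidence so far is of two kinds. Setting $q=1$ gives equality whenever the Alexander polynomial detects the genus. Computation gives equality, with the $8$-dimensional representation of $\fsl(2|1)$, for all knots with at most $19$ crossings and for part of the Kinoshita--Terasaka and Conway families~\cite{GL}. Neither explains why a minimal genus surface should force a nonzero coefficient where the Alexander polynomial has none. We give such an explanation for surfaces whose complement is a handlebody, at the price of plumbing Hopf bands to the surface.

\subsection{Our results}

Let $\Sigma$ be a Seifert surface of positive genus for a knot, $M$ its exterior, and $\Sigma_+\subset\partial M$ one of its two sides. The surface is \emph{free} if $M$ is a handlebody. A \emph{stabilization} of $\Sigma$ is a surface obtained from it by plumbing finitely many Hopf bands.

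Stabilization preserves both minimality and non-minimality of the genus~\cite{Gabai}. It multiplies the coefficient in the extreme degree allowed by the surface by a unit, both for the Alexander polynomial and for the Links--Gould polynomial~\cite{LV2}. So if one of these two invariants misses the genus of $\Sigma$, it misses the genus of every stabilization.

Let $W$ be the vector representation of $\fsl(m)$, $m\ge2$, and let $V(W,a)$ be the corresponding Kac module of $\fsl(m|1)$. Here $\varphi=m$. We call $\Sigma$ \emph{$m$-sharp} if $\partial\Sigma$ is a knot and
\[
\deg_t J^{\fsl(m|1)}_{\partial\Sigma,\,V(W,a)}(q,t)=2m\,\genus(\Sigma).
\]

\begin{theorem}\label{thm.1}
For a free Seifert surface $\Sigma$ of a knot, the following are equivalent.
\begin{itemize}
\item[(a)] $\Sigma$ has minimal genus.
\item[(b)] $\Sigma$ has an $m$-sharp stabilization for some $m$.
\item[(c)] $\Sigma$ has an $m$-sharp stabilization for every $m\ge2\ell$, where $\ell$ is the total length of a basis of $\pi_1\Sigma_+$ written in a basis of $\pi_1M$.
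\end{itemize}
\end{theorem}

The theorem follows from a criterion that applies to each $m$ separately. The criterion also shows that sharpness is generic.

\begin{theorem}\label{thm.2}
Let $\Sigma$ be free, and suppose that $H^1(M,\Sigma_+;\rho)=0$ for some representation $\rho:\pi_1M\to\SL_m(\BC)$. Then there is an explicit family of stabilizations $\Sigma(\mathbf n)$, $\mathbf n\in\mathbb N^r$, each bounded by a knot, which are $m$-sharp for all $\mathbf n$ outside finitely many affine hyperplanes.
\end{theorem}

For $m=2$ the invariant is the $V_2$-polynomial of~\cite{GL}, and the hypothesis is the homology product condition studied by Agol and Dunfield~\cite{AD}.

Surfaces produced by Seifert's algorithm are free. So is every minimal genus surface of a small knot, since otherwise compressing $\partial M$ would give a closed essential surface in the knot exterior. We obtain the following.

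\begin{corollary}
Let $K$ be a nontrivial knot that is small, or whose genus is attained by Seifert's algorithm. For all large $m$, there are infinitely many knots that bound stabilizations of a minimal genus surface of $K$ and for which~\eqref{bound} is an equality with $\mathfrak g=\fsl(m|1)$. If the Alexander or the Links--Gould polynomial misses the genus of $K$, then it misses the genus of all these knots.
\end{corollary}

These results do not settle~\cite[Question~1.4]{GLN}, because they say nothing about the unstabilized knot. Section~\ref{sub.further} describes what is missing.

The proof has three steps.

\noindent$\bullet$ We compute the top coefficient in $t$ by applying a Berezin integral $\pi$, with values in the even part of the quantum group, to the universal invariant of the bands of $\Sigma$. This gives a tensor $\Pi_T$ that does not depend on the color. The top coefficient is one particular contraction of it.

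\noindent$\bullet$ We write $\Pi_T$ as the invariant of a combination of ribbon graphs in $M$. At $q=1$ this combination is a determinant that detects $H^1(M,\Sigma_+;\rho)$. When $M$ is a handlebody, it follows that $\Pi_T\neq0$.

\noindent$\bullet$ Plumbing Hopf bands changes the contraction by generators of a Hecke algebra. By invariant theory, the contractions obtained in this way span all contractions.

The closest earlier work is~\cite{LV2,ALV}, where the top coefficient of the Links--Gould polynomial is shown to be multiplicative under Murasugi sums. Our first step extends the cutting lemma of~\cite{ALV} to all $m$ and all colors, by a degeneration familiar from dynamical twists~\cite{EV}. It is noted in~\cite{ALV} that multiplicativity fails for higher colors, and the third step exploits exactly this failure. The second step uses ideas of Kashaev--Reshetikhin on flat connections~\cite{KR}, of Kauffman--Saleur on free fermions~\cite{KS}, and of L\'opez Neumann--van der Veen on twisted Alexander polynomials~\cite{LV1}. The topological input is a theorem of Friedl and Kim~\cite{FK}.

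\subsection{Further directions}\label{sub.further}

For a free minimal genus surface we prove that $\Pi_T\ne0$ when $m$ is large. To answer the original question for its boundary, one must show that the contractions given by the boundary itself, in all colors, do not all vanish.

Dropping the hypothesis ``free'' from Theorem~\ref{thm.1} would imply that finite type invariants detect the unknot. Indeed, suppose that $C$ is a nontrivial knot with the finite type invariants of the unknot, and let $\Sigma$ be the genus one surface of its untwisted Whitehead double. Every stabilization of $\Sigma$ is bounded by a satellite of $C$. This satellite has the same polynomials as the one with trivial companion, whose surface is not minimal. So no stabilization of $\Sigma$ is sharp.

\section{The quantum supergroup and its even part}

\subsection{Conventions}

Let $U=U_q(\fsl(m|1))$ over $\BK=\mathbb Q(q^{1/m})$, with the conventions of~\cite[Sec.~2]{GLN}. Thus $E_m,F_m$ are odd,
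\[
\Delta E_i=E_i\ot K_i+1\ot E_i,\qquad \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i,
\]
and at a crossing the $E$'s act on the over-strand. Let $\BA\subset\BK$ be the local ring at $q^{1/m}=1$. We write $q^*$ for an unspecified power of $q^{1/m}$, $\pm$ for Koszul signs, and $\ad$ for the left adjoint action.

Let $U_0$ be generated by all $K_i^{\pm1}$ and by $E_i,F_i$ for $i<m$. The \emph{level} of an element of the root lattice is its coefficient of $\alpha_m$. Apart from Kac modules, modules over $U$ and $U_0$ are finite dimensional weight modules with weights in the root lattice and parity equal to the level.

The $U_0$-modules form a semisimple ribbon category $\CC$. Its $R$-matrix $R_0$ is the part of $R$ whose two legs have level zero, and we denote its braiding by $c^0$. This is the braiding of $U_q(\fsl(m))$ times a scalar $\pm q^*$ that depends only on the levels. The objects of level zero are the $U_q(\fsl(m))$-modules with weights in the root lattice of $\fsl(m)$.

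Let $G$ be the product of the $K_\beta$ over the odd positive roots. It is central in $U_0$ and acts trivially in level zero. The pivot of $U$ is that of $U_0$ times $G^{-1}$.

\subsection{The odd part}

Set $\tilde E=(q-q^{-1})E_mK_m^{-1}$, $P^+=U_0\ad\tilde E$ and $P^-=U_0\ad F_m$. Let $\Lambda^\pm$ be the subalgebra generated by $P^\pm$. For a $U$-module $X$, the actions $\sa^\pm:P^\pm\ot X\to X$ are $U_0$-linear. We draw them as vertices on the left side of the strand $X$.

The next lemma presents $U$ as a double bosonization in the sense of Majid~\cite{Majid}.

\begin{lemma}\label{lem.str}
(a) $P^+$ and $P^-$ are dual simple modules of dimension $m$. We normalize the pairing by $\ev(\tilde E\ot F_m)=1$. The algebras $\Lambda^\pm=\bigoplus_{k=0}^m\Lambda_k^\pm$ are quantum exterior algebras, defined over $\BA$. Multiplication $\Lambda^-\ot\Lambda^+\ot U_0\to U$ is bijective.

(b) If $x\in\Lambda^\pm_k$, then $\Delta x-x\ot1\in\sum_{j\ge1}\Lambda^\pm_{k-j}U_0\ot\Lambda^\pm_j$.

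(c) On $P^+\ot P^-\ot X$, with $\psi=(c^0_{P^-,P^+})^{-1}$, we have
\[
\sa^+(1\ot\sa^-)=\sa^-(1\ot\sa^+)(\psi\ot1)+(\ev\ot1)\bigl(1-1\ot c^0_{X,P^-}c^0_{P^-,X}\bigr).
\]

(d) The braiding of $U$-modules is $c_{X,Y}=c^0_{X,Y}\sum_{k=0}^m\Theta_k$. Here $\Theta_k$ inserts an invariant vector $\theta_k\in\Lambda^+_k\ot\Lambda^-_k$ between $X$ and $Y$, lets $\Lambda_k^-$ act on $Y$, and lets $\Lambda_k^+$ pass under $X$ and act on $X$. The $\theta_k$ are defined over $\BA$. At $q=1$, the tensor $\theta_1$ is the canonical element up to sign and $\sum\theta_k=\exp\theta_1$. The inverse of $\sum\Theta_k$ has the same form, with $\exp(-\theta_1)$.
\end{lemma}

\begin{proof}
The Hopf subalgebras $U_\pm=\Lambda^\pm U_0$ have Hopf projections $\pr$ onto $U_0$. Both $\tilde E$ and $F_m$ satisfy $(\id\ot\pr)\Delta x=x\ot1$. Hence $\Lambda^\pm$ is the algebra of right coinvariants, and (b) is the coproduct formula of a biproduct.

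The vector $\tilde E$ has lowest weight in $P^+$, and $F_m$ has highest weight in $P^-$. The Serre relations give $\dim P^\pm=m$, and $\tilde E^2=F_m^2=0$ gives the quantum exterior relations. The rest of (a) is the PBW theorem~\cite{Yamane}.

Both sides of (c) are $U_0$-linear, and $\tilde E\ot F_m$ generates $P^+\ot P^-$. On $\tilde E\ot F_m\ot X$, the identity reads $\tilde EF_m=-F_m\tilde E+1-K_m^{-2}$, which is a defining relation.

For (d), put $\Theta=R_0^{-1}R$ and apply $\pr$ to one leg in each of $(\id\ot\Delta)R=R_{13}R_{12}$ and $(\Delta\ot\id)R=R_{13}R_{23}$. This shows that the second leg of $\Theta$ lies in $\Lambda^-$ and the first lies in the left coinvariants of $U_+$. The latter act through $X\ot\Lambda^+\xrightarrow{c^0}\Lambda^+\ot X\to X$. Since $\Theta$ commutes with $U_0$, it comes from invariant vectors $\theta_k$. Their normalization is given by the product formula for $R$~\cite{Yamane}, in which each odd root contributes a factor $1\pm q^*(q-q^{-1})E_\beta\ot F_\beta$.
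\end{proof}

\subsection{The odd integral}

Choose $\BA$-generators $\bar F\in\Lambda^-_m$ and $\bar E\in\Lambda^+_m$. They span one-dimensional modules of opposite weights, so $\Omega=\bar F\bar E$ commutes with $U_0$. Filter $U$ by the number of odd generators. Every $z\in U$ can be written uniquely as
\[
z=\Omega\,\pi(z)+(\text{terms of filtration}<2m),\qquad \pi(z)\in U_0.
\]
The map $\pi$ extends to the completion in which $U_0$ is replaced by the product of the endomorphism algebras of its simple modules. The $R$-matrix and the ribbon elements $v$ of $U$ and $v_0$ of $U_0$ live in such completions. Only finitely many of their terms act on given modules, and we omit completions from the notation.

\begin{lemma}\label{lem.pi}
(a) $\pi$ is a $U_0$-bimodule map, and it kills elements of nonzero level.

(b) $(\pi\ot\id)\Delta(z)=\Delta(\pi(z))$.

(c) On modules of level zero, $\pi(v^{\pm1})=\kappa_\pm v_0^{\pm1}$ with $\kappa_\pm\in\BK^\times$.
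\end{lemma}

\begin{proof}
Part (a) holds because the filtration consists of $U_0$-bimodules and $\Omega$ commutes with $U_0$.

Let $z=xx'u$ with $x\in\Lambda^-_j$, $x'\in\Lambda^+_k$, $u\in U_0$. By Lemma~\ref{lem.str}(b), $\Delta z$ equals $(xx'\ot1)\Delta u$ plus terms whose first leg has filtration less than $j+k$. This gives (b).

For (c), $v^{\pm1}$ is the value of a kink. In Lemma~\ref{lem.str}(d), only the term $k=m$ has enough odd generators. Modulo lower filtration, its two vertices multiply to a nonzero multiple of $\Omega$. The line joining them is colored by a one-dimensional module, which has trivial monodromy with modules of level zero. What remains is the kink in $\CC$.
\end{proof}

\section{The top coefficient}

In this section $W$ is any simple $U_q(\fsl(m))$-module, $V=V(W,a)$ and $s=t^{-1}=q^{-2a}$.

\subsection{The Seifert surface formula}

Let $\Sigma$ be a connected oriented surface bounding a link, and let $n=1-\chi(\Sigma)$. Draw $\Sigma$ as a disk with $n$ flat bands hanging from its lower edge. The cores of the bands form a blackboard framed tangle $T$ with $2n$ \emph{feet}. Let $Z_T\in U^{\ot n}$ be its universal invariant, normalized to be $1$ on a trivial cap.

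A band is colored by $V\ot V^*=\End(V)$, on which $U$ acts by $\ad$. Let $\omega_V\in\End(V)^{\ot2}$ be the value of a trivial band, that is, of two nested caps. For $z\in U^{\ot n}$, define $z[\omega_V]\in\End(V)^{\ot2n}$ as follows: let the $i$-th leg of $z$ act on the second factor of the $i$-th copy of $\omega_V$, and put the $2n$ factors in the order of the feet. Write $\mult$ for the composition of a sequence of endomorphisms. The formula of~\cite[Sec.~4.2]{GLN} reads
\begin{equation}\label{seifert}
J_{\partial\Sigma,V}\cdot\id_V=\mult\bigl(Z_T[\omega_V]\bigr).
\end{equation}
The same notation applies to $U_0$ and the level zero module $\End(W)$. Define
\[
\Pi_T=\pi^{\ot n}(Z_T)\in U_0^{\ot n},\qquad \tp_W(\Sigma)\cdot\id_W=\mult\bigl(\Pi_T[\omega_W]\bigr).
\]

\begin{theorem}\label{thm.top}
There is $\kappa\in\BK^\times$, independent of $\Sigma$, such that
\[
J_{\partial\Sigma,V}=s^{mn/2}\bigl(\kappa^n\,\tp_W(\Sigma)+O(s^{-1})\bigr).
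\]
\end{theorem}

By the symmetry~\cite[Prop.~3.3]{GLN}, the coefficient of $s^{-mn/2}$ is a nonzero multiple of $\tp_{W^*}(\Sigma)$. Therefore
\begin{equation}\label{both}
\deg_tJ_{\partial\Sigma,V}=mn\quad\text{if}\quad \tp_W(\Sigma)\,\tp_{W^*}(\Sigma)\ne0.
\end{equation}

\subsection{Symbols}

We have $V=\bigoplus_kV_k$ with $V_k=\Lambda^-_k\ot W$. Let $\si:W\to V$ and $\spp:V\to W$ be the inclusion of $V_0$ and the projection onto it. Define the $U_0$-linear maps
\[
\sigma:\End(V)\to\End(W),\ \ f\mapsto\spp f\si,\qquad
\iota:\End(W)\to\End(V),\ \ f\mapsto\si f\spp.
\]

\begin{lemma}\label{lem.shap}
The map $V_k\to\mathrm{Hom}(\Lambda^+_k,W)$, $w\mapsto(x'\mapsto x'w)$, is a polynomial of degree $k$ in $s$ with invertible leading coefficient.
\end{lemma}

\begin{proof}
The monodromy of $P^-$ around $V$ is $s$ times a matrix over $\BA$ that reduces to the identity at $q=1$. By Lemma~\ref{lem.str}(c), $P^+$ therefore acts on $V$ by matrices over $\BA[s]$ of degree at most one in $s$. At $q=1$ it acts as $1-s$ times contraction. So the map in question has degree at most $k$, and at $q=1$ it is $(1-s)^k$ times an isomorphism.
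\end{proof}

Let $\CO\subset\BK(s)$ be the ring of functions regular at $s=\infty$, and set
\[
\CL=\{f\in\End(V):\ \sigma(u\ad f)\text{ has entries in }\CO\text{ for all }u\in U\}.
\]

\begin{lemma}\label{lem.lattice}
$\CL$ is a $U$-stable $\CO$-lattice, it is closed under composition, and $\sigma(fg)=\sigma(f)\sigma(g)+O(s^{-1})$ for $f,g\in\CL$.
\end{lemma}

\begin{proof}
Stability is clear. For $x\in\Lambda^-$ and $x'\in\Lambda^+$ we have the Hopf identities
\[
fx=\sum\pm\,x_{(2)}\bigl(S^{-1}(x_{(1)})\ad f\bigr),\qquad x'g=\sum\pm\,(x'_{(1)}\ad g)\,x'_{(2)}.
\]
By Lemma~\ref{lem.str}(b), they give
\[
\spp fx\si=\pm\sigma(S^{-1}(x)\ad f),\qquad \spp x'g\si=\sigma(x'\ad g).
\]
Let $f,g\in\CL$. The first equation shows that $\spp f$ has entries in $\CO$. The second, together with Lemma~\ref{lem.shap}, shows that the $V_k$-component of $g\si$ has entries in $s^{-k}\CO$. Hence $\sigma(fg)=\sigma(f)\sigma(g)+O(s^{-1})$. Since $u\ad(fg)=\sum\pm(u_{(1)}\ad f)(u_{(2)}\ad g)$, we also get $fg\in\CL$.

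The entries of the maps $f\mapsto\sigma(u\ad f)$ generate a finitely generated $\CO$-module of functionals, because $\sigma$ is $U_0$-linear. If they all vanish on $f$, the second equation gives $(u\ad f)\si=0$ for all $u$, and the first Hopf identity then gives $f=0$. So $\CL$ is a lattice.
\end{proof}

\begin{lemma}\label{lem.cut}
There is $\kappa'\in\BK^\times$ such that, for all $z\in U$ and $f\in\End(W)$,
\[
\sigma(z\ad\iota f)=s^m\bigl(\kappa'\,\pi(z)\ad f+O(s^{-1})\bigr).
\]
\end{lemma}

\begin{proof}
In the standard basis of $\End(V)$, both $U_0$ and $P^-$ act over $\BK$, and $P^+$ acts by polynomials of degree at most one in $s$~\cite[Lemma~4.3]{GLN}. A term $xx'u$ with $x\in\Lambda^-_j$ and $x'\in\Lambda^+_k$ thus contributes in degree at most $k$. It contributes nothing unless $j=k$, by level. So only $\Omega\,\pi(z)$ can reach degree $m$.

The terms of $\Delta\bar E$ and $\Delta\bar F$ whose first leg has level zero are $G^{-1}\ot\bar E$ and $G^{-1}\ot\bar F$. Moreover, $S(\bar E)\in\BK^\times G\bar E$ and $S(\bar F)\in\BK^\times G\bar F$. Since $G$ acts on $W$ by a scalar, $\sigma(\Omega\ad\iota f)$ is a constant in $\BK^\times$ times $f\,\spp\bar E\bar F\si$. The operator $\spp\bar E\bar F\si$ is a scalar by Schur's lemma, and it has degree exactly $m$ by Lemma~\ref{lem.shap}.
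\end{proof}

\subsection{Proof of Theorem~\ref{thm.top}}

The inner cap of $\omega_V$ carries the inverse of the pivot, and $G$ acts on $V_0$ by $q^*s^{-m/2}$. Hence $(\sigma\ot\id)\omega_V=q^*s^{-m/2}(\id\ot\iota)\omega_W$. Lemma~\ref{lem.cut} now gives $\kappa\in\BK^\times$ with
\begin{equation}\label{band}
(\sigma\ot\sigma)\bigl((1\ot z)\omega_V\bigr)=s^{m/2}\bigl(\kappa\,(1\ot\pi(z))\omega_W+O(s^{-1})\bigr).
\end{equation}
Since $\omega_V$ is invariant, the action of $U$ on its first factor can be moved to the second. So~\eqref{band} shows that $s^{-m/2}\omega_V\in\CL\ot\CL$, and hence that $s^{-mn/2}Z_T[\omega_V]\in\CL^{\ot2n}$. Apply $\sigma$ to~\eqref{seifert}, use Lemma~\ref{lem.lattice} to distribute it over the product, and use~\eqref{band} on each band. \qed

\section{Nonvanishing of $\Pi_T$}

\subsection{Webs}

Identify $M$ with the exterior of $T$, and let $\Sigma_+$ be the side that faces the viewer. A \emph{web} is a closed $\CC$-colored ribbon graph $\Gamma\subset M$ whose coupons are defined over $\BA$. It has two evaluations.

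\noindent$\bullet$ The union $T\cup\Gamma$ has a universal invariant $Z^0(T\cup\Gamma)\in U_0^{\ot n}$, computed in $\CC$.

\noindent$\bullet$ Given $\rho:\pi_1M\to\SL_m(\BC)$, we set $q=1$, insert the holonomy of $\rho$ along the edges and contract, obtaining a number $\Gamma(\rho)$. Here $\SL_m$ acts on $P^-$ as on $\BC^m$.

\begin{proposition}\label{prop.web}
There is an $\BA$-linear combination $c$ of webs such that $\Pi_T=Z^0(T\cup c)$ on modules of level zero, and $c(\rho)\ne0$ if and only if $H^1(M,\Sigma_+;\rho)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $c$.} Orient $T$, draw all crossings pointing upwards, and color the strands by arbitrary $U$-modules. Expand every crossing by Lemma~\ref{lem.str}(d), lifting the $\theta_k$ over $\BA$ to tensor powers of $P^\pm$. This gives a finite sum of $U_0$-diagrams. In each of them, lines colored by $P^-$ run from $\sa^+$-vertices on over-strands to $\sa^-$-vertices on under-strands. The difference between the two pivots multiplies each diagram by $q^*$ and by powers of $G$, which act trivially in level zero.

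The vertices are $U_0$-linear, so they slide along the strands. By Lemma~\ref{lem.str}(c) we can arrange that on each strand all $\sa^+$-vertices precede all $\sa^-$-vertices. Slide them to the final foot. Each strand now carries elements $xx'u$ in the normal form of Lemma~\ref{lem.str}(a).

Applying $\pi^{\ot n}$ discards a diagram unless each strand has exactly $m$ vertices of each type. In the remaining diagrams it detaches these vertices from the strand and replaces them by the coupon $(P^-)^{\ot m}\ot(P^+)^{\ot m}\to\BK\Omega\cong\BK$. The result is $c$.

\emph{Step 2: $c(\rho)$ is a determinant.} At $q=1$, lines pass through each other up to sign. A vertex sliding along a strand undergoes parallel transport along the left parallel of that strand. Lemma~\ref{lem.str}(c) becomes the Clifford relation
\begin{equation}\label{cliff}
x'x+xx'=\ev\bigl(x'\ot(1-\mu)x\bigr),\qquad x\in P^-,\ x'\in P^+,
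\end{equation}
where $\mu$ is the holonomy of the meridian that passes over the strand from left to right and returns under it. So $c(\rho)$ is computed in a tensor product of $n$ Clifford algebras. We place $\exp(\pm\theta_1)$ at each crossing, multiply along the strands, and take the coefficient of $\Omega^{\ot n}$.

Write the exponential at crossing $k$ as a Berezin integral over odd variables $\xi_k\in P^-$ and $\xi_k'\in P^+$. The integrand is a nondegenerate Gaussian times $e^{\xi'_k}$ on the over-strand and $e^{\xi_k}$ on the under-strand. Normal order each strand using $e^{\xi'}e^{\xi}=e^{[\xi',\xi]}e^\xi e^{\xi'}$. Extract the coefficient of $\Omega$ on strand $i$ by a further Berezin integral, over variables $\eta_i,\eta_i'$ dual to the total $\xi'$ and the total $\xi$ on that strand.

The exponent is now a bilinear form in $(\xi,\eta)$ and $(\xi',\eta')$, and $c(\rho)$ is its determinant up to sign. To describe its kernel, regard $\eta_i$ as a parallel section $\eta$ along strand $i$. At each point of a strand, let $w$ be the sum of the $\xi_k$ placed on that strand so far, and put
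\[
\phi=\eta+(1-\mu)w.
\]
By~\eqref{cliff}, the kernel is defined by the following equations.
\begin{itemize}
\item[(i)] At crossing $k$ we have $\xi_k=\gamma_k\phi$. Here $\phi$ is taken on the over-strand, and $\gamma_k$ is the transport along the line of Lemma~\ref{lem.str}(d), up to sign.
\item[(ii)] At the final foot of each strand, $w=0$.
\end{itemize}
Note that $\gamma_k(1-\mu)$ is also the coefficient of the vertex created on the under-strand when an $\sa^-$-vertex on the over-strand is moved through the crossing.

\emph{Step 3: the kernel.} Trivialize the local system along straight paths to the viewer. Let $x_e$ be the Wirtinger generator of an arc $e$, with holonomy $\mu_e$, and let $\phi_e$ be the value of $\phi$ on $e$. Passing under $e$ at a crossing of sign $\epsilon$ transports by $\mu_e^\epsilon$. So along the under-strand
\[
\eta\mapsto\mu_e^\epsilon\eta,\qquad w\mapsto\mu_e^\epsilon w+\gamma\,\phi_e,
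\]
where $\gamma$ is a power of $\mu_e$ up to sign.

To find $\gamma$, use that the braiding commutes with the action of $P^-$. On a tensor product, this action is the sum of one vertex on each strand, reached by passing over the other strands. Testing on Kac modules, where $\mu_e=s$, gives $\mu_e^\epsilon+\gamma(1-\mu_e)=1$. Hence
\begin{equation}\label{rules}
w\mapsto\mu_ew+\phi_e\quad(\epsilon=1),\qquad w\mapsto\mu_e^{-1}(w-\phi_e)\quad(\epsilon=-1).
\end{equation}

These are the rules obeyed by a cocycle, $\phi(gh)=\phi(g)+\rho(g)\phi(h)$. Indeed, let $x_0$ be the first Wirtinger generator of a strand and $\lambda$ the part of its longitude traversed so far. At an under-crossing $\lambda\mapsto x_e^\epsilon\lambda$, and the current generator is $\lambda x_0\lambda^{-1}$. Given a cocycle, $w=\phi(\lambda)$ and $\eta=\rho(\lambda)\phi(x_0)$ satisfy~\eqref{rules}, and $\phi(\lambda x_0\lambda^{-1})=\eta+(1-\mu)w$. Conversely, given a solution of~(i), the rules show that $x_e\mapsto\phi_e$ respects the Wirtinger relations. The two constructions are mutually inverse.

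Condition~(ii) says that the cocycle vanishes on the $n$ longitudes, which generate $\pi_1\Sigma_+$. So the kernel is $H^1(M,\Sigma_+;\rho)$.
\end{proof}

\subsection{Handlebodies}

\begin{proposition}\label{prop.nonzero}
Suppose that $M$ is a handlebody and that $H^1(M,\Sigma_+;\rho)=0$ for some $\rho:\pi_1M\to\SL_m(\BC)$. Then $\Pi_T$ acts nontrivially on $L_1\ot\dots\ot L_n$ for some simple modules $L_i$ of level zero.
\end{proposition}

\begin{proof}
Suppose not. Let $H$ be a regular neighborhood of $\Sigma$. A ribbon graph $y\subset H$ with colors of level zero can be fused into graphs with one edge along each band and one coupon in the disk. By Proposition~\ref{prop.web}, the invariant of $c\cup y$ in $S^3$ vanishes for every such $y$.

This statement no longer refers to $T$. By Waldhausen's theorem~\cite{Wa}, the splitting $S^3=H\cup M$ is standard. So $H$ and $M$ have spines whose $n$ pairs of loops form $n$ separate Hopf clasps.

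After absorbing scalars $\pm q^*$, regard $c$ as a combination of $U_q(\fsl(m))$-graphs and fuse it onto the spine of $M$. The result is an invariant element $\tilde c\in\CO_q^{\ot n}$, where $\CO_q=\bigoplus_LL^*\ot L$ is the quantum coordinate ring of $\SL_m$. Fusion is defined over $\BA$, and at $q=1$ it gives the Peter--Weyl expansion of the function $\rho\mapsto c(\rho)$. This function is nonzero by Proposition~\ref{prop.web}, so $\tilde c\ne0$.

Each clasp applies the Drinfeld map $f\mapsto(f\ot\id)(R_{21}R)$ from $\CO_q$ to the simply connected form of $U_q(\fsl(m))$. This map is injective~\cite{BS}. Its target acts faithfully on the sum of the simple modules with weights in the root lattice, because their highest weights remain Zariski dense in the torus however far from the walls we take them. So $\tilde c$ gives a nonzero invariant vector in some $\bigotimes_i(L_i\ot L_i^*)$ with all $L_i$ of level zero. By semisimplicity, some coupon pairs nontrivially with this vector. This produces a graph $y$ on the spine of $H$ for which $c\cup y$ has nonzero invariant, a contradiction.
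\end{proof}

\section{Hopf plumbing}

From now on $W$ is the vector representation.

\subsection{Two moves}

\begin{lemma}\label{lem.double}
Let $T'$ be obtained from $T$ by doubling the $i$-th strand and adding a kink to the second copy. The corresponding surface is a stabilization of $\Sigma$, and $\Pi_{T'}$ is obtained from $\Pi_T$ by applying $\Delta$ to the $i$-th leg and multiplying the new leg by $\pi(v^{\pm1})$.
\end{lemma}

\begin{proof}
Doubling a band without a kink punctures the surface, which is the same as taking a boundary sum with a flat annulus. The kink turns this annulus into a Hopf band. On the $i$-th leg, Lemma~\ref{lem.pi} gives
\[
(\pi\ot\pi)\bigl(\Delta(z)(1\ot v^{\pm1})\bigr)=\Delta(\pi(z))\bigl(1\ot\pi(v^{\pm1})\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.front}
Let $T'$ be obtained from $T$ by adding, next to the disk, a cap with one kink that passes over all strands between its feet. The corresponding surface is a stabilization of $\Sigma$. Up to a factor in $\BK^\times$, the tensor $\Pi_{T'}[\omega_W]$ is the image of $\Pi_T[\omega_W]$ under the morphism of $\CC$ defined by the added band.
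\end{lemma}

\begin{proof}
The new band can be folded onto the front of the disk. So it is a Hopf band plumbed along the arc that joins its feet.

The element $Z_{T'}$ is obtained from $Z_T\ot v^{\pm1}$ by multiplying by legs of $R$-matrices and by pivots. The old strands are under-strands at the new crossings, so the legs placed on them have level at most zero. Now $Z_T$ has total level zero, and $\pi$ kills elements of nonzero level on each strand. Hence only legs of level zero contribute, and $R$ may be replaced by $R_0$ at the new crossings. The claim follows from Lemma~\ref{lem.pi}(a) and~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.2}}

Both $\End(W)$ and $\End(W^*)$ are the sum of the trivial and the adjoint module. Every simple module of level zero therefore occurs in all their sufficiently high tensor powers. Combine Proposition~\ref{prop.nonzero} with repeated use of Lemma~\ref{lem.double}, and recall that $\pi(v^{\pm1})$ is invertible in level zero. We obtain a stabilization, with tangle $T'$ and $N$ feet, such that
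\[
y=\Pi_{T'}[\omega_W]\ne0\qquad\text{and}\qquad \Pi_{T'}[\omega_{W^*}]\ne0.
\]
The vector $y\in(W\ot W^*)^{\ot N}$ is invariant, since it is the value of a diagram in $\CC$.

\emph{The plumbing operators.} For $1\le l<N$, add a band as in Lemma~\ref{lem.front}, with its feet immediately to the right of the $l$-th and the $(l+1)$-st foot. Compose the endomorphism at each new foot with the one on its left. This defines an endomorphism $b_l$ of $(W\ot W^*)^{\ot N}$.

The two edges of the band exchange the $W^*$-legs of the factors $l$ and $l+1$, and both pass over the $W$-leg between them. For a band without a kink, these two strands cross each other once. For one of the two signs of the kink, the full twist reverses this crossing, and we use that sign. Then $b_l$ is $q^*$ times a conjugate of the braiding of $W^*\ot W^*$ or of its inverse. So $b_l$ is diagonalizable, with two eigenvalues whose ratio is $-q^2$. At $q=1$ it transposes the two $W^*$-legs.

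The move can be repeated, treating each new foot together with its left neighbor as a single foot. This is legitimate because composition is a morphism of $\CC$, so later bands slide over it.

\emph{The family.} Fix a reduced word $l_1,\dots,l_r$ for the longest element of the symmetric group $S_N$. For $\mathbf d\in\mathbb N^r$, let $\Sigma^{\mathbf d}$ be obtained by performing the move $l_1$ exactly $d_1$ times, then the move $l_2$ exactly $d_2$ times, and so on. By Lemma~\ref{lem.front}, $\tp_W(\Sigma^{\mathbf d})$ is a nonzero multiple of
\[
\tau(\mathbf d)=\mathrm{tr}_q\,\mult\bigl(b_{l_r}^{d_r}\cdots b_{l_1}^{d_1}\,y\bigr).
\]

Every element of $S_N$ is the product of a subword of our word. So at $q=1$ the functionals $\mathrm{tr}_q\circ\mult\circ b_{l_r}^{d_r}\cdots b_{l_1}^{d_1}$, with $d_j\in\{0,1\}$, give all complete contractions of the $W$-legs with the $W^*$-legs. By the first fundamental theorem of invariant theory, these span the invariant functionals at $q=1$. The space of invariant functionals has the same dimension for generic $q$, so they span it too. Since $y$ is a nonzero invariant vector in a semisimple module, $\tau$ is not identically zero.

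Decomposing each $b_l$ into its two eigenprojections gives
\[
\tau(\mathbf d)=\pm q^*\sum_{I\subset\{1,\dots,r\}}c_I\,(-q^2)^{\sum_{j\in I}d_j},
\]
where the $c_I\in\BK$ do not depend on $\mathbf d$ and are not all zero. Outside finitely many affine hyperplanes, the nonzero terms have distinct orders of vanishing at $q=0$, and so $\tau(\mathbf d)\ne0$. The same argument applies to $W^*$. By~\eqref{both}, the $t$-degree of $J_{\partial\Sigma^{\mathbf d},V(W,a)}$ is $m(1-\chi(\Sigma^{\mathbf d}))$ outside finitely many affine hyperplanes.

\emph{Knots.} The old bands match the $W$-legs with the $W^*$-legs. The disk and the new bands give a second matching, and the components of $\partial\Sigma^{\mathbf d}$ are the cycles formed by the two matchings. The second matching depends only on $\mathbf d$ modulo $2$, and every matching occurs. Choose $\mathbf e\in\{0,1\}^r$ for which there is a single cycle, and set $\Sigma(\mathbf n)=\Sigma^{\mathbf e+2\mathbf n}$. \qed

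\subsection{Proof of Theorem~\ref{thm.1}}

Clearly (c) implies (b). An $m$-sharp surface has minimal genus by~\eqref{bound}, and a Murasugi sum has minimal genus only if its summands do~\cite{Gabai}. So (b) implies (a).

Assume (a), so that $M$ is a taut sutured manifold. Call a representation $\rho$ of $\pi_1M$ \emph{good} if $H^1(M,\Sigma_+;\rho)=0$. Friedl and Kim~\cite{FK} proved that a taut balanced sutured manifold has a unitary representation for which the homology relative to a given side vanishes. The dual representation is good.

Write a basis of $\pi_1\Sigma_+$ as words of total length $\ell$ in free generators $x_1,\dots,x_n$ of $\pi_1M$. A cocycle that vanishes on these words is described by $\ell$ unknown vectors: its values on the $x_i$ and on the proper nonempty suffixes of the words. Each letter gives one equation,
\[
\phi(x_iu)=\phi(x_i)+\rho(x_i)\phi(u)\qquad\text{or}\qquad\phi(u)=\phi(x_i)+\rho(x_i)\phi(x_i^{-1}u).
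\]
So there are $\ell\times\ell$ integer matrices $A_i$ such that $\rho$ is good exactly when $A_0\ot1+\sum_iA_i\ot\rho(x_i)$ is invertible.

Derksen and Makam~\cite[Thm.~1.8]{DM} proved the following. If a linear pencil $\sum A_i\ot X_i$ of size $\ell$ is invertible for some tuple of square matrices $X_i$, then it is invertible for some tuple of $d\times d$ matrices, for every $d\ge\ell-1$. Invertibility is an open condition, so we may take all $X_i$ invertible and then divide by $X_0$. Hence for every $d\ge\ell$ the good representations form a dense open subset of $\mathrm{GL}_d(\BC)^n$. Their determinants form a dense open subset of $(\BC^\times)^n$.

Given $m\ge2\ell$, we can therefore choose good representations of dimensions $\ell$ and $m-\ell$ with inverse determinants. Their direct sum is a good representation into $\SL_m(\BC)$, and Theorem~\ref{thm.2} gives (c). \qed

\end{document}
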